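# Compositeness corrections for strongly bound fermion pairs in a one-dimensional trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We study any fixed number of fermion pairs with contact attraction in a one-dimensional harmonic trap, when the pair size $a$ is small compared with the oscillator length $x_\omega$. We prove that their ground-state interaction energy agrees with that of point-like bosons through fourth order in $a/x_\omega$, and differs from it at fifth order. The difference amounts to replacing the pair–pair scattering length $a$ by $a+3a^5/(2x_\omega^4)$. For two pairs we obtain a closed equation that fixes the energy through eighth order. We also calculate the limiting fidelity of the coboson ansatz for any number of pairs, and its first correction for two pairs.

## 1 Introduction

Experiments with ultracold atoms can prepare a few fermions in an elongated trap and tune their attraction until they pair [1]. Without the trap, the one-dimensional problem is solved by the Bethe ansatz [2, 3]. At infinite attraction the pairs become hard-core bosons [4], and the leading correction is governed by a pair–pair scattering length equal to the pair size $a$ [5, 6]. This relates the paired gas to the super-Tonks–Girardeau gas, the gas-like branch of attractive point bosons [7].

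The trap destroys the exact solution. Jiménez, Cuestas, Majtey and Cormick [8] treated two trapped pairs numerically, in a composite-boson (coboson) basis that freezes the internal state of each pair. They followed the interaction energy towards its hard-core value $\hbar\omega$, reaching it to about 4%, and found a limiting fidelity $2/\pi$ for the coboson ansatz. A similar basis was used in [9].

The most complete description we know of is the effective theory of Backert et al. [10]; see also [11]. It replaces the pairs by point particles with their free-space scattering parameters. This gives the many-pair energy to first order in $a$, and a transcendental equation for two pairs that was checked numerically. It does not determine the order to which the replacement is correct. Some limit is expected, because a trap shifts the scattering parameters of finite-range interactions at order $\omega^2$ [12].

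Our aims are i) to prove that the point-like description gives the interaction energy through order $a^4$ for every number of pairs, and ii) to calculate the first terms that it misses. The results are Eqs. (15) and (17). The steps are:

1. We write the untrapped two-pair states as the image of two-boson states under an explicit map.
2. We calculate exactly how the trap fails to commute with this map.
3. We prove lower bounds for $N$ pairs, which turn approximate eigenstates into two-sided energy estimates.
4. We construct an accurate state of $N$ point bosons and apply the map to each colliding couple.

Section 2 covers the first three steps and Sec. 3 treats the point bosons. Section 4 gives the results for fermion pairs and Sec. 5 concludes. The proofs are in the appendices.

## 2 Ingredients of the method

### 2.1 The model and a single pair

We set $\hbar=m=\omega=1$. For $N$ fermions of each kind, at positions $x_i$ and $y_j$, the Hamiltonian is $H=H_0+V$, with

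$$
H_0=-\frac12\sum_i\left(\partial_{x_i}^2+\partial_{y_i}^2\right)-\gamma\sum_{i,j}\delta(x_i-y_j),\qquad V=\frac12\sum_i\left(x_i^2+y_i^2\right). \tag{1}
$$

Its ground-state energy is $E_N$. We write $\lambda=\gamma/2$, as in [8], and $a=1/\gamma$. We use $Q=H_0+N\lambda^2$, with quadratic form $Q[\Theta]$. Throughout, $N$ is fixed, $a\to0$, and constants may depend on $N$. The symbol $\tilde O(a^n)$ means $O(a^{n-\delta})$ for every $\delta>0$.

By antisymmetry we may work in the region $\Omega$ where $x_1<\dots<x_N$ and $y_1<\dots<y_N$, with Dirichlet conditions. Define

$$
X_\alpha=\frac{x_\alpha+y_\alpha}{2},\qquad \rho_\alpha=x_\alpha-y_\alpha,\qquad R_\alpha=X_{\alpha+1}-X_\alpha .
$$

We call $R_\alpha$ the length of bond $\alpha$. Derivatives in $R_\alpha$ are taken at fixed $X_\alpha+X_{\alpha+1}$ and fixed other positions. The kinetic energy is $-\frac14\Delta_X-\Delta_\rho$, and $V=|X|^2+|\rho|^2/4$.

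A free pair has internal state $\phi(\rho)=(2a)^{-1/2}e^{-|\rho|/2a}$, with energy $-\lambda^2$ and moments $\langle|\rho|^n\rangle=n!\,a^n$. The functions

$$
v(\rho)=\frac{\rho^2}{4}-\frac{a^2}{2},\qquad p(\rho)=\frac{a|\rho|^3}{12}+\frac{a^2\rho^2}{4}
$$

satisfy

$$
\left(-\partial_\rho^2-\gamma\delta+\lambda^2\right)(p\phi)=v\phi,\qquad \langle v\rangle=0,\qquad \langle vp\rangle=\tfrac72a^6 . \tag{2}
$$

Hence $(1-p)\phi$ solves the trapped internal problem at energy $-\lambda^2+a^2/2$, up to the residual $-vp\phi$. All other internal levels are nonnegative, so the Temple–Kato inequality [13] gives

$$
E_1=-\lambda^2+\tfrac12+\tfrac12a^2-\tfrac72a^6+O(a^{10}). \tag{3}
$$

We abbreviate $\Phi=\prod_\alpha\phi(\rho_\alpha)$ and $v_\alpha=v(\rho_\alpha)$.

### 2.2 Exact states of two pairs

For two pairs we remove the center of mass and use $R=R_1$, $z=(\rho_1+\rho_2)/2$ and $R'=(\rho_2-\rho_1)/2$. The region $\Omega$ is then $R>|R'|$. To a function $\chi$ on $R>0$ we associate the four-fermion wavefunction

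$$
J\chi=\Phi\left[\chi(R)+e^{-(R-t)/a}\left(\frac1a\int_{|R'|}^{t}\chi(\sigma)\,d\sigma-\chi(|R'|)\right)\right], \tag{4}
$$

where $t$ is the median of $R$, $|R'|$ and $|z|$. Without the integral, this is an antisymmetrized state of two frozen pairs, as used in [8]. The integral makes it exact. If $\chi(0)+a\chi'(0)=0$, then

$$
Q\,J\chi=J\left(-\tfrac12\chi''\right). \tag{5}
$$

In particular, $J$ maps $\chi_k=k^{-1}\sin kR-a\cos kR$ to the two-pair Bethe state. It annihilates $e^{-R/a}$, the spurious bound state of the point-like theory, and it preserves the remaining overlaps:

$$
\langle J\chi,Jf\rangle=\langle\chi,f\rangle\quad\text{for all } f\in L^2,\ \text{ if }\ \chi\perp e^{-R/a}. \tag{6}
$$

### 2.3 Effect of the trap on a collision

Apart from the shift $a^2/2$ per pair, the mismatch between the trap acting on fermions and on point bosons is

$$
D=\left(\tfrac12R^2+v_1+v_2\right)J-J\,\tfrac12R^2,\qquad T(\chi,\tilde\chi)=\langle J\chi,D\tilde\chi\rangle .
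$$

The form $T$ has short range,

$$
|T(\chi,\tilde\chi)|\le Ca^2\,\|e^{-R/4a}\chi\|\,\|e^{-R/4a}\tilde\chi\|, \tag{7}
$$

and on scattering states it has the exact value

$$
T(\chi_k,\chi_k)=a^5\,\frac{3+a^2k^2}{4\,(1+a^2k^2)^2}. \tag{8}
$$

This is the origin of the fifth-order correction. Equations (5)–(8) are derived in Appendix A.

### 2.4 From approximate eigenstates to the ground state

Appendix B proves that $Q\ge0$, and that bringing two pairs close together costs energy:

$$
\int_\Omega\frac{|\Theta|^2}{(a+R_\alpha)^2}\le C\,Q[\Theta]. \tag{9}
$$

It then derives the following criterion. Let

$$
\|f\|_*=\sup_\Theta\frac{|\langle\Theta,f\rangle|}{(Q[\Theta]+\|\Theta\|^2)^{1/2}}\le\|f\| .
$$

Suppose that $\|\Psi\|\to1$, $E+N\lambda^2\to N^2/2$ and $\|(H-E)\Psi\|_*\le\kappa\to0$. Then $\Psi$ is within $O(\kappa)$ of a multiple of the ground state, and

$$
E_N=E+\frac{\langle\Psi,(H-E)\Psi\rangle}{\|\Psi\|^2}+O(\kappa^2). \tag{10}
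$$

By Eq. (9), a residual $f$ supported where some bond is shorter than $\ell\ge a$ satisfies $\|f\|_*\le C\ell\|f\|$. This is what allows us to treat three-pair collisions crudely.

## 3 Point-like pairs near infinite attraction

Point bosons of mass 2 and scattering length $a$ are described in $\mathcal C=\{X_1<\dots<X_N\}$ by

$$
h=-\tfrac14\Delta_X+|X|^2,\qquad (1+a\,\partial_{R_\alpha})u=0\ \text{ at } R_\alpha=0. \tag{11}
$$

For $a<0$ this is the trapped repulsive Lieb–Liniger gas [14]. For $a>0$ we need its gas-like branch. The following construction covers both signs.

Let $F_0$ be the free-fermion ground state of $h$, normalized in $\mathcal C$, with energy $e_0=N^2/2$. Let $G$ be the reduced resolvent $(h-e_0)^{-1}$ on antisymmetric functions, with $GF_0=0$. Define

$$
W=\sum_{\alpha<\beta}|X_\beta-X_\alpha|,\qquad e_1=\int_{\mathcal C}WF_0^2>0,\qquad F_{j+1}=-G(W-e_1)F_j\quad(j=0,1),
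$$

and $F=F_0+aF_1+a^2F_2$. We impose the boundary condition with a normalized form of Gaudin's operator [15], the Fourier multiplier

$$
S_a=\prod_{\alpha<\beta}\frac{1-ia(k_\beta-k_\alpha)/2}{\left|1-ia(k_\beta-k_\alpha)/2\right|},\qquad u=S_aF .
$$

Appendix C shows that $u$ satisfies the boundary condition exactly, and that

$$
r=(h-\mu)u=O(a^3)\ \text{ in } L^2(\mathcal C),\qquad \mu=e_0+e_1a+e_2a^2, \tag{12}
$$

where $e_2=N(N^2-1)/12+\int_{\mathcal C}F_0WF_1$. The mean energy of $u$ is

$$
\mathcal E(a)=\frac{\int_{\mathcal C}\left[\frac14|\nabla F|^2+|X|^2(S_aF)^2\right]}{\int_{\mathcal C}F^2}=\sum_{j=0}^5e_ja^j+O(a^6). \tag{13}
$$

Expanding $S_a$ in powers of $a$ gives each $e_j$ as an integral of $F_0$, $F_1$, $F_2$ and their derivatives. The coefficients are the same for both signs of $a$. For $a<0$, Eq. (13) is the ground-state energy of the repulsive gas up to $O(a^6)$, so they do not depend on our construction. The first-order term is known [16]. For $N=2$, $e_1=2/\sqrt\pi$.

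## 4 The ground state for strong attraction

We now turn $u$ into a state of fermions. Let $\ell=a\ln^2(1/a)$. Take a smooth cutoff $\eta(R)$, equal to 1 for $R\le\ell$ and 0 for $R\ge2\ell$. Take another, $\vartheta(\rho)$, equal to 1 for $|\rho|\le\ell/4$ and 0 for $|\rho|\ge\ell/2$.

For a set $I$ of bonds, no two of them adjacent, let $J_I$ apply $J$ to each bond in $I$ and attach $\phi$ to each remaining pair. Summing over such sets, we define

$$
\Psi=\vartheta\sum_I\eta_I\,J_Iu,\qquad \eta_I=\prod_{\alpha\in I}\eta(R_\alpha)\prod_{\alpha\notin I}\left[1-\eta(R_\alpha)\right]. \tag{14}
$$

Appendix D applies Eq. (10) to this state. The result, for every $N\ge2$, is

$$
\boxed{\,E_N=N\left(E_1-\tfrac12\right)+\sum_{j=0}^5e_ja^j+\tfrac32\,e_1a^5+\tilde O(a^6).\,} \tag{15}
$$

The first term is the internal energy of $N$ isolated trapped pairs, and the sum is the energy of point bosons. The next term is due to compositeness. Since $e_1>0$, the point-like theory fails at exactly fifth order for every $N\ge2$, and it underestimates the energy. With units restored, and $x_\omega=\sqrt{\hbar/m\omega}$, it is repaired at this order by using

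$$
a_{\rm eff}=a\left[1+\frac32\left(\frac{a}{x_\omega}\right)^4\right]=\frac1{2\lambda}\left[1+\frac{3}{32\,(\lambda x_\omega)^4}\right]. \tag{16}
$$

For two pairs there are no multiple collisions, and we can go further. Let $\Delta E=E_2-2E_1$, the quantity computed in [8]. Appendix E shows that $\Delta E$ is the solution near 1 of

$$
\boxed{\,\frac{\Gamma\!\left(-\frac{\Delta E}{2}\right)}{2\,\Gamma\!\left(\frac{1-\Delta E}{2}\right)}=a+\frac32a^5-\frac52\,(2\Delta E+1)\,a^7+\tilde O(a^9).\,} \tag{17}
$$

Keeping only $a$ on the right gives the two-boson formula of Busch et al. [17], which is Eq. (S37) of [10]. The full equation determines $\Delta E$ through order $a^8$. With $\epsilon=2a/\sqrt\pi$, the series begins

$$
\Delta E=1+\epsilon+(1-\ln2)\,\epsilon^2+\left[\frac32(1-\ln2)^2-\frac12-\frac{\pi^2}{24}\right]\epsilon^3+O(\epsilon^4). \tag{18}
$$

At $\lambda x_\omega=200$ these terms give $\Delta E-1\approx0.28\%$. This suggests that most of the 4% reported in [8] comes from the basis used there. Our remainders have no explicit constants, so they do not certify the value at a given $\lambda$.

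The same states give the fidelity $\mathcal F_N$ between the ground state and the coboson ansatz, in which all pairs occupy the single-pair ground state. We find in Appendix F

$$
\lim_{a\to0}\mathcal F_N=\prod_{j=1}^N\frac{\Gamma(1+j/2)^2}{\Gamma(3/2)^2\,j!},\qquad
\mathcal F_2=\frac2\pi\left[1+\left(\frac52-2\ln2\right)\epsilon+O(\epsilon^2)\right]. \tag{19}
$$

The limit reproduces the value $2/\pi$ of [8] for two pairs. It equals $3/(4\pi)$ for three pairs and decays as $2^{-N^2/2+O(N\ln N)}$.

## 5 Summary and conclusions

We have determined how far strongly bound pairs in a harmonic trap can be treated as point particles. For any fixed number of pairs, the interaction energy is that of the super-Tonks–Girardeau gas through fourth order in the pair size. At fifth order the trap acts on the pairs while they overlap, and this increases their scattering length according to Eq. (16). For two pairs, Eq. (17) gives the energy through eighth order.

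These results concern the ground state of the strictly one-dimensional model with equal masses and populations. The estimates are not uniform in $N$. Other trap shapes and unpaired fermions are not covered.

## A The two-pair map and its matrix elements

We set $a=1$ and restore it by scaling. The Hamiltonian is

$$
H_0=-\tfrac12\left(\partial_R^2+\partial_{R'}^2+\partial_z^2\right)-\sum_\pm\left[\delta(z\pm R)+\delta(z\pm R')\right],
$$

and $Q=H_0+\frac12$. Since $J\chi$ is even in $z$ and $R'$, take both positive. Let $s>t>w$ be $R,R',z$ in decreasing order, put $g=\chi+\chi'$, and define

$$
A=e^{-t}\chi(s)-e^{-s}\chi(t),\qquad B=e^{-s}\int_w^tg .
$$

Then $2J\chi$ equals $A$ for $z<R'$, $A+B$ for $R'<z<R$, and $B$ for $z>R$. Both $A$ and $B$ vanish if $\chi=e^{-R}$.

**Proof of Eq. (5).** In each region the Laplacian replaces $\chi$ by $\chi+\chi''$, as required. It remains to check the interfaces.

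We have $A=0$ at $s=t$ and $B=0$ at $t=w$. This gives continuity, and the Dirichlet condition at $R=R'$. There is no cusp at $z=0$, because $\partial_wA=0$. There is none at $R'=0$, because there $\partial_wB=-e^{-s}g(0)=0$.

The contact terms require $\partial_z-\partial_{R'}$ and $\partial_z-\partial_R$ to jump by $-2$ times the wavefunction, across $z=R'$ and $z=R$ respectively. These jumps are

$$
2\partial_tA+2e^{-s}g(t)=-2A\quad(t=w),\qquad (\partial_s-\partial_t)(2B+A)=-2B\quad(s=t).
$$

**Proof of Eqs. (6) and (7).** Extend $J\chi$ by zero to $0<R<|R'|$, and write $J\chi=\Phi\chi+K\chi$. With $s=\max(R,|R'|,|z|)$, Eq. (4) gives

$$
|K\chi|\le Ce^{-s}\Big(|\chi(R)|+|\chi(|R'|)|+\int_0^s|\chi|\Big),\qquad\text{so}\qquad \|e^{s/3}K\chi\|\le C\|e^{-R/3}\chi\| . \tag{A1}
$$

Thus $J$ is bounded. The only part of $T$ not containing $K$ vanishes, because $\langle v\rangle=0$. This proves Eq. (7).

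The same bound holds for $\mathcal N(\chi,\tilde\chi)=\langle J\chi,J\tilde\chi\rangle-\langle\chi,\tilde\chi\rangle$. Consider functions $\chi=f-f'$ with $f$ odd, smooth and compactly supported. They satisfy the boundary condition and are orthogonal to $e^{-R}$. They approximate $\chi_k$ and its derivatives in the weighted norm, so identities for them pass to $\chi_k$.

Equation (5) and the symmetry of $Q$ now give $(k^2-q^2)\,\mathcal N(\chi_k,\chi_q)=0$. By continuity, $\mathcal N(\chi_k,\chi_q)=0$ for all $k,q$. The $\chi_k$ and $e^{-R}$ form a complete set on the half-line, and $Je^{-R}=0$. Equation (6) follows.

**Proof of Eq. (8).** For the same class of functions, Eq. (6) gives

$$
T(\chi,\tilde\chi)=\langle J\chi,UJ\tilde\chi\rangle-\left\langle\chi,\left(\tfrac12R^2+1\right)\tilde\chi\right\rangle,\qquad U=\tfrac12(R^2+R'^2+z^2).
$$

Let $H_{\rm int}$ be the contact part of $H_0$. It is homogeneous of degree $-1$, so differentiating the quadratic form under dilations gives the virial identity

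$$
[H_0,[H_0,U]]=-2H_0+H_{\rm int}.
$$

The same identity holds on the half-line, with contact term $-\frac12\chi(0)\tilde\chi(0)$. For the fermions,

$$
\langle J\chi,H_{\rm int}J\tilde\chi\rangle=-2\int_{s>t}A\tilde A\,ds\,dt-2\int_{s>w}B\tilde B\big|_{t=s}\,ds\,dw .
$$

The first integral is $\frac12\langle\chi,\tilde\chi\rangle$, because $\chi\perp e^{-R}$. Its contribution cancels that of the binding energy in $-2H_0$. Subtracting the two virial identities leaves

$$
\frac{(k^2-q^2)^2}{4}\,T(\chi_k,\chi_q)=\frac12-2\int_{s>w}B\tilde B\big|_{t=s}\,ds\,dw .
$$

For $\chi_k$ we have $g=(1+k^2)\sin(kR)/k$. The last integral is therefore $(1+k^2)(1+q^2)$ times

$$
\int_0^\infty\!\!\int_0^\infty\frac{\sin k\sigma\,\sin q\sigma'}{2kq}\,\min(\sigma,\sigma')\,e^{-2\max(\sigma,\sigma')}\,d\sigma\,d\sigma'=\frac{64}{\Pi^2},
$$

where $\Pi=16+8(k^2+q^2)+(k^2-q^2)^2$. Here the half $\sigma<\sigma'$ contributes $8(4+k^2-q^2)/\Pi^2$, and the other half follows by symmetry. Dividing, we obtain

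$$
T(\chi_k,\chi_q)=\frac{2\left[96+16(k^2+q^2)+(k^2-q^2)^2\right]}{\Pi^2}.
$$

By continuity this also holds at $q=k$, which gives Eq. (8).

## B Lower bounds for any number of pairs

**A positive solution at threshold.** Consider $n$ fermions of one kind and $m\le n$ of the other, each kind ordered. We construct a positive solution of $H_0\psi_{n,m}=-m\lambda^2\psi_{n,m}$ that vanishes on the boundary. The construction is modeled on Shastry's coupled free-fermion transfer matrices [18] and on the interlacing integrals known for bosons [19].

Start from $\psi_{n,0}=\prod_{i<j}(x_j-x_i)$, and set

$$
\psi_{n,m}(x,y)=\int e^{-\lambda M}\,\psi_{n-1,m-1}(x',y')\,dx'dy',\qquad M=\int|\nu(\xi)-\nu'(\xi)|\,d\xi. \tag{B1}
$$

The integration is over $x_i<x_i'<x_{i+1}$ and $y_j<y_j'<y_{j+1}$. Here $\nu(\xi)=\#\{x_i<\xi\}-\#\{y_j<\xi\}$, and $\nu'$ is the same count for the primed points. These functions are positive and continuous, and they vanish on the boundary. In each ordering of the coordinates they are finite sums of polynomials times exponentials.

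By interlacing, $|\nu-\nu'|$ switches between 0 and 1 at every point. So $M=\xi_2-\xi_1+\xi_4-\xi_3+\dots$, where $\xi_1<\xi_2<\dots$ are all the primed and unprimed points. In each ordering,

$$
-\tfrac12(\Delta-\Delta')\,e^{-\lambda M}=-\lambda^2e^{-\lambda M}.
$$

Multiply by $P=f(x,y)\,\psi_{n-1,m-1}(x',y')$, where $f$ is a test function supported in the open ordered region. Apply Green's formula in each ordering. There are four kinds of faces.

- At $x_i=y_j$, interlacing forces $\nu=\nu'$ just to the left. The kernel therefore contains the factor $e^{-\lambda|x_i-y_j|}$, whose cusp supplies the contact term of $H_0$.
- At $x_i'=y_j'$ the same is true. The kernel and $\psi_{n-1,m-1}$ obey the same jump condition, so the boundary terms cancel.
- Where a primed and an unprimed point of different kinds meet, the boundary term involves only the tangential derivative $\partial+\partial'$. The two sides cancel by continuity.
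- Where a primed and an unprimed point of the same kind meet, $(\partial+\partial')M=0$. The boundary term is then the total derivative $(\partial+\partial')(e^{-\lambda M}P)$. It integrates to zero, because $f$ or $\psi_{n-1,m-1}$ vanishes at each end of the range.

Thus each step of (B1) produces a solution with energy lower by $\lambda^2$.

Writing $\psi=\psi_{n,m}$ and integrating by parts,

$$
\langle\Theta,(H_0+m\lambda^2)\Theta\rangle=\frac12\int\psi^2\,|\nabla(\Theta/\psi)|^2\ge0. \tag{B2}
$$

In particular $Q\ge0$, and for bounded Lipschitz $f$,

$$
Q[f\Theta]^{1/2}\le\|f\|_\infty\,Q[\Theta]^{1/2}+\|\Theta\nabla f\| . \tag{B3}
$$

Here and below it suffices to consider real $\Theta\in C_c^\infty$ and extend by density.

**The cost of breaking a pair.** Suppose $|\rho|>L$. Then some gap of length at least $cL$ separates $(x_1,\dots,x_i,y_1,\dots,y_j)$ from the other particles, with $i\ne j$. On functions supported where this gap is open, (B2) applies to both groups and gives $Q\ge|i-j|\lambda^2$.

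Choose a partition of unity in these gap lengths, varying on the scale $L$, and use $Q\ge0$ on the remaining piece. The IMS localization formula [20] gives

$$
\int_{|\rho|>L}\Theta^2\le Ca^2\left(Q[\Theta]+L^{-2}\|\Theta\|^2\right), \tag{B4}
$$

with $C$ independent of $L$.

**Proof of Eq. (9).** Set $a=1$ and $\psi=\psi_{N,N}$. Define

$$
\Lambda_{\alpha\beta}=\min\{x_\beta-x_\alpha,\ y_\beta-y_\alpha,\ (x_\beta-x_\alpha)(y_\beta-y_\alpha)\},\qquad \Lambda=\prod_{\alpha<\beta}\Lambda_{\alpha\beta}.
$$

We claim that $\psi\le Ce^{-c|\rho|}\Lambda$ everywhere, and that $\psi\ge c_L\Lambda$ for $|\rho|\le L$. Both follow by induction from (B1). Since $\int|\nu|=|\rho|_1:=\sum_\alpha|\rho_\alpha|$, we have

$$
\big||\rho|_1-|\rho'|_1\big|\le M\le|\rho|_1+|\rho'|_1 .
$$

For the upper bound, use $e^{-\lambda M-c|\rho'|}\le e^{-c'(|\rho|_1+|\rho'|_1)}$ and $\Lambda'_{\alpha\beta}\le\Lambda_{\alpha,\beta+1}$. The integral of $e^{-c'|\rho'_\alpha|}$ over the range of $(x'_\alpha,y'_\alpha)$ is at most $C\Lambda_{\alpha,\alpha+1}$.

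For the lower bound, let $d_x$ and $d_y$ be the lengths of the intervals containing $x'_\alpha$ and $y'_\alpha$. Restrict both points to the middle thirds, with fractional positions differing by at most $1/\max(1,d_x,d_y)$. This set has area at least $c\Lambda_{\alpha,\alpha+1}$. On the product of these sets, $|\rho'_\alpha|\le L+1$ and $\Lambda'_{\alpha\beta}\ge\Lambda_{\alpha,\beta+1}/9$. This proves the claim.

Now translate pairs $\alpha+1,\dots,N$ rigidly, which leaves $\rho$ fixed. Parametrize the motion by $\tau=\min(x_{\alpha+1}-x_\alpha,\,y_{\alpha+1}-y_\alpha)\le R_\alpha$. The ratio $\Lambda/\tau$ is nondecreasing, so $(\Lambda^2/\tau)'\ge\Lambda^2/\tau^2$. Integration by parts and the Cauchy–Schwarz inequality give

$$
\int\frac{\Lambda^2f^2}{\tau^2}\,d\tau\le4\int\Lambda^2f'^2\,d\tau .
$$

Taking $f=\Theta/\psi$ and using (B2), we get $\int_{|\rho|\le L}\Theta^2/R_\alpha^2\le C_LQ[\Theta]$.

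To cover $|\rho|>L$, apply (B4) and (B3) to $\Theta_L=\Theta/(L+R_\alpha)$. Adding the two regions,

$$
\|\Theta_L\|^2\le C_LQ[\Theta]+CL^{-2}\|\Theta_L\|^2 .
$$

Fixing $L$ large and restoring $a$ proves Eq. (9).

**The second level.** Let $\mathsf H=Q+V=H+N\lambda^2$. Consider normalized $\Theta$ with $\mathsf H[\Theta]\le N^2/2+1$, and put $L=a^{1/3}$.

Let $\theta$ be a product of cutoffs. One falls from 1 to 0 between $|\rho|=L/2$ and $|\rho|=L$. The others rise from 0 to 1, linearly in $\ln R_\alpha$, between $R_\alpha=2L$ and $R_\alpha=\sqrt L$. By (B4) and (9), $\|(1-\theta)\Theta\|=o(1)$ and

$$
\|\Theta\nabla\theta\|^2\le Ca^2L^{-4}+C(\ln L)^{-2}=o(1).
$$

So (B3) gives $\mathsf H[\theta\Theta]\le\mathsf H[\Theta]+o(1)$.

On the support of $\theta$ different pairs do not touch. Hence $f(X)=\int\Phi\,\theta\Theta\,d\rho$, which vanishes near $\partial\mathcal C$, satisfies

$$
\mathsf H[\theta\Theta]\ge\langle f,hf\rangle+\lambda^2\|\theta\Theta-\Phi f\|^2 .
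$$

In particular $\|f\|\to1$. The map $\Theta\mapsto f$ is linear, and the second Dirichlet level of $h$ in $\mathcal C$ is $N^2/2+1$. By the min–max principle, the second level of $\mathsf H$ is at least $N^2/2+1-o(1)$.

**Proof of Eq. (10).** Let $\Psi_\perp$ be the part of $\Psi$ orthogonal to the ground state. The bound on the second level gives

$$
c\,(\mathsf H+1)[\Psi_\perp]\le\langle\Psi_\perp,(H-E)\Psi\rangle\le\kappa\,(\mathsf H+1)[\Psi_\perp]^{1/2}.
$$

So $(\mathsf H+1)[\Psi_\perp]=O(\kappa^2)$. Finally, $0\le\langle\Psi,(H-E_N)\Psi\rangle\le\mathsf H[\Psi_\perp]$.

## C Estimates for point-like pairs

**Regularity.** We use Sobolev spaces $H^n$ with arbitrary polynomial weights. Multiplication by $W$ preserves antisymmetric $H^2$ functions, because they vanish on the planes where $W$ has a kink. The oscillator resolvent gains two derivatives. Hence $F_1,F_2\in H^4$.

**Boundary condition.** The product of all factors of $S_a$ other than the numerator for $(\alpha,\alpha+1)$ is symmetric under exchange of those two indices. Therefore $u=(1-a\partial_{R_\alpha})f$, with $f$ odd in $R_\alpha$. This gives the condition in Eq. (11). For $a>0$ it also gives

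$$
\int_0^\infty e^{-R_\alpha/a}\,u\,dR_\alpha=0. \tag{C1}
$$

**Norm.** For antisymmetric Schwartz $f$, the function $e^{it\Delta/4}S_af$ satisfies the boundary condition at all times. No current crosses $\partial\mathcal C$, so its norm in $\mathcal C$ is constant. Under free evolution, the probability of being in a cone tends to the probability that the momentum lies in that cone [21]. Since $|S_a|=1$, we get $\int_{\mathcal C}|S_af|^2=\int_{\mathcal C}|f|^2$. This extends to $L^2$ by density, and shows that the quotient in Eq. (13) is the mean energy of $u$.

**Proof of Eq. (12).** The symbol of $S_a$ is $e^{-i\theta(ak)}$, with $\theta(k)=\sum_{\alpha<\beta}\arctan[(k_\beta-k_\alpha)/2]$. We have $\nabla\theta=b+O(|k|^2)$ and $\Delta\theta=O(|k|)$, where $b_\alpha=\alpha-(N+1)/2$ and $|b|^2=N(N^2-1)/12$. Commuting $|X|^2=-\Delta_k$ through the symbol gives

$$
hS_aF=S_a\left(h+2a\,b\cdot X+a^2|b|^2\right)F+O(a^3)\quad\text{in }L^2 .
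$$

The function $Y=(2b\cdot X-W)F$ lies in $H^2$ and vanishes in $\mathcal C$. Since $S_aY=Y-a\,b\cdot\nabla Y+O(a^2)$, we have $S_aY=O(a^2)$ in $\mathcal C$. So we may replace $2b\cdot X$ by $W$. By construction, $(h+aW+a^2|b|^2-\mu)F=O(a^3)$.

**Proof of Eq. (13).** Expand $S_a$ through orders 5, 4 and 3 when it acts on $F_0$, $aF_1$ and $a^2F_2$ respectively. The first and third remainders are $O(a^6)$ in weighted $L^2$. The second is $O(a^5)$ in weighted $L^2$ and $O(a^6)$ in $H^{-1}$. At leading order it is paired with $\mathbb 1_{\mathcal C}|X|^2F_0\in H^1$, so it also contributes $O(a^6)$.

As $a\to0^-$, the levels of the repulsive gas increase to the Dirichlet levels, by monotone convergence of forms. The Temple–Kato inequality and Eq. (12) then show that its ground-state energy is $\mathcal E(a)+O(a^6)$.

**Size near collisions.** With norms taken over the region where the indicated bonds are $O(\ell)$,

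$$
\|u\|+a\|\nabla u\|=\begin{cases}\tilde O(a^{3/2})&\text{one bond},\\ \tilde O(a^{3})&\text{two nonadjacent bonds},\\ \tilde O(a^{4})&\text{two adjacent bonds}.\end{cases} \tag{C2}
$$

To see this, put $(d,n)=(1,1),(2,2),(3,2)$ in the three cases. Here $n$ is the codimension of the collision set, and $d$ is the lowest degree of an antisymmetric polynomial in the transverse variables.

On transverse balls of radius $C\ell$, the function $F$ and its tangential derivatives are orthogonal to all polynomials of degree below $d$. Poincaré's inequality gives $\|\nabla^jF\|\le C\ell^{d-j}\|\nabla^dF\|$ on this neighborhood, for $j\le d$. Sobolev embedding in the $n\le2$ transverse variables gives $\|\nabla^dF\|=\tilde O(a^{n/2})$ there. Expanding $S_aF$ through order $a^d$, and $S_a\nabla F$ through order $a^{d-1}$, yields the bound $\tilde O(a^{d+n/2})$.

## D Energy of N pairs

Terms containing a factor $e^{-c\ell/a}$ are smaller than any power of $a$, and we drop them. By (A1), these include all effects of $\vartheta$, and the difference between $J$ and multiplication by $\phi\phi$ on a bond longer than $\ell$.

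Equation (4) evaluates $\chi$ only at distances up to $R$. Hence, on the support of $\eta_I$, the value of $J_If$ at $X$ involves $f$ only at points of $\mathcal C$ within $C\ell$ of $X$. Local norms of $J_If$ are therefore bounded by local norms of $f$. Differentiating (4) bounds those of $\nabla_XJ_If$ by local norms of $\nabla f$ and $f/a$.

**The residual.** On the support of $\vartheta\eta_I$, no fermions meet across a bond outside $I$. Each term of Eq. (14) thus satisfies all contact and Dirichlet conditions, and Eq. (5) applies bond by bond. With $E=-N\lambda^2+Na^2/2+\mu$, we find

$$
(H-E)\Psi=\sum_I\eta_I\left(J_Ir+D_Iu\right)+Z,\qquad Z=-\frac14\sum_I[\Delta_X,\eta_I]\,J_Iu,
$$

where

$$
D_I=\Big(\sum_{\alpha\in I}\tfrac12R_\alpha^2+\sum_\beta v_\beta\Big)J_I-J_I\sum_{\alpha\in I}\tfrac12R_\alpha^2 .
$$

We bound the terms in turn.

- The terms $\eta_IJ_Ir$ are $O(a^3)$, by Eq. (12).
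- Locally, $D_I$ has norm $O(\ell^2)$. For $I\ne\emptyset$, (C2) gives $\|\eta_ID_Iu\|=\tilde O(a^{7/2})$.
- Unless two adjacent bonds are both at most $2\ell$, we have $\sum_I\eta_I=1$ and all contributing $J_Iu$ agree, so $Z$ vanishes. In the remaining region (C2) gives $\|Z\|=\tilde O(a^2)$. By Eq. (9), $\|Z\|_*=\tilde O(a^3)$.

For the term with $I=\emptyset$, introduce

$$
\Xi=\vartheta\,\eta_\emptyset\,u\,\Phi\sum_\beta p(\rho_\beta),\qquad \|\Xi\|=O(a^4). \tag{D1}
$$

By Eqs. (2) and (C2), $Q\Xi=\eta_\emptyset D_\emptyset u+\tilde O(a^{7/2})$, which has norm $O(a^2)$. Since $Q\ge0$,

$$
\|Q\Xi\|_*\le Q[\Xi]^{1/2}\le\left(\|\Xi\|\,\|Q\Xi\|\right)^{1/2}=O(a^3).
$$

Altogether $\|(H-E)\Psi\|_*=\tilde O(a^3)$, so the error in Eq. (10) is $\tilde O(a^6)$.

**The expectation value.** We divide $\mathcal C$ into three kinds of regions.

In $\mathcal U_0$, all bonds exceed $2\ell$. There $\Psi=\Phi u$, and since $\langle v\rangle=0$ the contribution to $\langle\Psi,(H-E)\Psi\rangle$ is $\int_{\mathcal U_0}ur$.

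In $\mathcal U_\alpha$, we require that $R_\alpha\le2\ell$, and that all other bonds exceed $4\ell$ after projecting $X$ on the wall $R_\alpha=0$. This region is the product of an interval in $R_\alpha$ and a part of the wall. On each half-line normal to the wall, write $\chi(R_\alpha)=u$. By (6) and (C1), the term $J_{\{\alpha\}}r$ contributes $\int_0^{2\ell}\chi r$. The term $D_{\{\alpha\}}u$ contributes $T(\chi,\chi)$, since the $v_\beta$ of the other pairs average to zero.

The boundary condition gives $|\chi-\chi'(0)(R-a)|\le CR^2\|\chi\|_{H^3}$. The function $R-a$ is $\chi_k$ at $k=0$, so Eqs. (7) and (8) yield

$$
T(\chi,\chi)=\tfrac34a^5\chi'(0)^2+O(a^6)\,\|\chi\|_{H^3}^2 .
$$

When integrating over the wall, we may replace $u$ by $F_0$ and extend the integral to the whole wall of $\mathcal C$, at a cost $\tilde O(a^6)$. Multiplying $(h-e_0)F_0=0$ by $b\cdot\nabla F_0$ and integrating over $\mathcal C$ gives

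$$
\frac12\sum_\alpha\int_{R_\alpha=0}(\partial_{R_\alpha}F_0)^2=\int_{\mathcal C}2\,b\cdot X\,F_0^2=e_1,
$$

where the wall measure is $dX/dR_\alpha$. The terms $T$ therefore add up to $\frac32e_1a^5+\tilde O(a^6)$.

In the rest of $\mathcal C$, at least two bonds are at most $4\ell$. There $u$, $\Psi$, $r$ and all residual terms except $Z$ are $\tilde O(a^3)$. On the support of $Z$ we have $\Psi=\tilde O(a^4)$. This region thus contributes $\tilde O(a^6)$, both to $\langle\Psi,(H-E)\Psi\rangle$ and to $\int ur$.

Adding the regions, and treating the norm in the same way,

$$
\langle\Psi,(H-E)\Psi\rangle=\int_{\mathcal C}ur+\tfrac32e_1a^5+\tilde O(a^6),\qquad \|\Psi\|^2=\int_{\mathcal C}u^2+\tilde O(a^6)=1+O(a^2).
$$

Since $\mathcal E(a)=\mu+\int_{\mathcal C}ur\big/\int_{\mathcal C}u^2$, Eqs. (10), (13) and (3) give Eq. (15).

## E Energy of two pairs

We remove the center of mass, which has energy $\frac12$. Let $\chi$ be the normalized decaying solution of $-\frac12\chi''+\frac12R^2\chi=e\chi$ on $R>0$. It is a parabolic cylinder function, and the boundary condition reads [17]

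$$
\frac{\Gamma(\frac14-\frac e2)}{2\,\Gamma(\frac34-\frac e2)}=a. \tag{E1}
$$

This has an analytic solution $e(a)$ with $e(0)=\frac32$. The Hellmann–Feynman formula gives $e'(a)=\chi'(0)^2/2$.

Take $E=-2\lambda^2+a^2+\frac12+e(a)$, so that $(H-E)J\chi=D\chi$ exactly. Our trial state is $\Psi=J\chi-\Xi$, with $\Xi$ given by (D1) for $u=\chi$. By Eq. (2),

$$
(H-E)\Psi=\left[D\chi-\eta_\emptyset(v_1+v_2)\Phi\chi\right]+\tfrac12\Phi\,\big(p(\rho_1)+p(\rho_2)\big)\,[\partial_R^2,\eta_\emptyset]\chi-(v_1+v_2)\,\Xi .
$$

Up to negligible terms, the first two parts are supported in $R\le2\ell$ and have norm $\tilde O(a^{7/2})$. The last has norm $O(a^6)$. By Eq. (9), $\|(H-E)\Psi\|_*=\tilde O(a^{9/2})$.

The expectation value is

$$
\langle\Psi,(H-E)\Psi\rangle=T(\chi,\chi)-\langle\Xi,D\chi\rangle-\langle\Xi,(H-E)\Psi\rangle .
$$

By Eq. (2), $\langle\Xi,D\chi\rangle=7a^6\int\eta_\emptyset\chi^2=7a^6+\tilde O(a^9)$. The last term is $\tilde O(a^9)$, because $\Xi$ has norm $\tilde O(a^{11/2})$ in $R\le2\ell$.

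Put $k^2=2e(a)$. Comparing the differential equations and initial data gives $\chi-\chi'(0)\chi_k=O(R^4(a+R))$. Equation (7) then yields $T(\chi,\chi)=\chi'(0)^2\,T(\chi_k,\chi_k)+O(a^9)$. Since $\chi_k\perp e^{-R/a}$, the same comparison and Eq. (6) give $\|\Psi\|^2=1+O(a^4)$.

We now apply Eq. (10) and subtract $2E_1$. The term $-7a^6$ cancels against Eq. (3), leaving

$$
\Delta E+\frac12=e(a)+e'(a)\,a^5\,\frac{3+a^2k^2}{2\,(1+a^2k^2)^2}+\tilde O(a^9)=e\!\left(a+\tfrac32a^5-\tfrac52k^2a^7\right)+\tilde O(a^9).
$$

With $k^2=2\Delta E+1+O(a^5)$ and (E1), this is Eq. (17).

To obtain Eq. (18), write $\Delta E=1+x$. The left side of (17) becomes

$$
\frac{\sqrt\pi}{2}\,x\,\exp\left[-(1-\ln2)\,x+\left(\frac12+\frac{\pi^2}{24}\right)x^2+O(x^3)\right],
$$

and we invert the series.

## F Fidelity of the coboson ansatz

By Appendix D, the normalized ground state is $\Phi F_0+o(1)$ in $L^2(\Omega)$. Up to $O(a^4)$, the ansatz is the antisymmetrization of $\Phi\prod_\alpha\varphi_0(X_\alpha)$, with $\varphi_0\propto e^{-X^2}$. The weight of overlapping pairs in this product tends to zero. The normalized ansatz in $\Omega$ is therefore $\sqrt{N!}\,\Phi\prod_\alpha\varphi_0(X_\alpha)+o(1)$.

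Since $F_0\propto\prod_{\alpha<\beta}(X_\beta-X_\alpha)\prod_\alpha\varphi_0(X_\alpha)$, the limiting fidelity is $M_1^2/M_2$. Here $M_n$ is Mehta's integral [22], an average over independent standard Gaussian variables:

$$
M_n=\Big\langle\prod_{\alpha<\beta}|\xi_\beta-\xi_\alpha|^n\Big\rangle=\prod_{j=1}^N\frac{\Gamma(1+jn/2)}{\Gamma(1+n/2)} .
$$

This gives the first part of Eq. (19).

For two pairs, let $g_0=(4/\pi)^{1/4}e^{-R^2/2}$. The unnormalized ansatz is $\Phi g_0$ minus the same function with $R$ and $R'$ exchanged. Its squared norm is $1-\frac52a\,g_0(0)^2+O(a^2)=1-\frac52\epsilon+O(a^2)$, as found in Appendix A of [8].

The exchange term and $K\chi$ are confined to distances of order $a$, where $\chi=O(a)$. The overlap with the ground state is therefore $\int_0^\infty\chi g_0+O(a^2)$. Green's identity gives $(e-\frac12)\int_0^\infty\chi g_0=\frac12\chi'(0)g_0(0)$, so

$$
\left(\int_0^\infty\chi g_0\right)^2=\frac{e'(a)}{\sqrt\pi\,\left(e(a)-\frac12\right)^2}=\frac2\pi\left[1-2\epsilon\ln2+O(\epsilon^2)\right].
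$$

Dividing by the squared norm gives the second part of Eq. (19).
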